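# Units in a tensor product: a short proof and a correction of Jaffe's theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a field $k$. A $k$-scheme $S$ of finite type gives a functor
$$\mu(S):\ B\longmapsto(\Gamma(S,\mathcal O_S)\otimes_k B)^*$$
on $k$-algebras, and a dominant morphism $f:S\to T$ gives the functor $Q=\operatorname{Coker}[\mu(T)\to\mu(S)]$. Call $S$ *geometrically stable* if it is of finite type and each irreducible component of $S_{\rm red}$ is geometrically integral with a rational point. The main theorem of Jaffe [4, 4.4] asserts that, for such schemes, both $\mu(S)$ and $Q$ are built from four pieces: a split torus, a unipotent functor, a constant finitely generated group, and a functor which vanishes on reduced algebras. It extends the case of a variety over an algebraically closed field [3, 4.5].

**As stated in [4], the theorem is false.** The real circle $x^2+y^2=1$ is a counterexample: it has no nonconstant unit over $\mathbb R$, but acquires one over $\mathbb C$. There are also counterexamples over separably closed fields. See (4.3) and (4.4).

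We therefore prove the theorem in exactly the cases where it is true. The missing hypothesis says that no essentially new units appear over the algebraic closure. Theorem (4.1) shows that this is necessary and sufficient, for each of the two parts separately. It is automatic if $k$ is algebraically closed, and can always be arranged by a finite extension of $k$. Under it we obtain every conclusion of [4, 4.4], and two more which are left open there (remarks (iv) and (v) after 4.5): the unipotent piece of $Q$ is additive, and the last piece is a sheaf. Consequently $Q$ is a sheaf.

Here is the idea. Normalize a unit of $\Gamma(S,\mathcal O_S)\otimes B$ by discarding the nilpotent functions on $S$ and making its value $1$ at a point of each connected component. Its poles at infinity are bounded, so it has only finitely many specializations, and its coefficients generate a finite-dimensional algebra. This reduces the theorem to artinian local $B$, where it is linear algebra. We use none of the lemmas of [4]. In particular, the computations of Ext groups, the results from SGA 3, and the passage to an uncountable field all disappear. Finite generation of units, which is quoted in [4], is proved along the way.

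That finite generation, and its proof by valuations at infinity, are classical (Rosenlicht [7], Roquette, Samuel [9]). So is the description of units on a product of varieties (Rosenlicht [8]; see [2]). The idea of deducing the second fact from the first is Guralnick's [4, 4.1]; we replace his countability argument by a bound. The four pieces themselves come from [4]. The closest later work known to us is Rosengarten's [6]. It shows in particular that, for geometrically reduced $S$, the functor $\mu(S)$ agrees on geometrically reduced test schemes with a smooth group scheme. Here $S$ may be nonreduced and $B$ is arbitrary.

**Conventions.**

(a) Rings are commutative, $\otimes$ means $\otimes_k$, and $k^a$ is an algebraic closure of $k$. We write $\operatorname{Nil}(B)$ for the nilradical of $B$, $\Gamma(S)$ for $\Gamma(S,\mathcal O_S)$, and $c(S)$ for the number of connected components of $S$. By flat base change, $\mu(S)=\mathbf{Hom}(S,\mathbb G_m)$.

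(b) Functors go from $k$-algebras to abelian groups. Quotients and exact sequences are formed value by value, without sheafifying.

(c) A functor $F$ is a *sheaf* if $F(B)$ is the equalizer of $F(B')\rightrightarrows F(B'\otimes_BB')$ whenever $B\to B'$ is faithfully flat. Representable functors are sheaves, as is $B\mapsto V\otimes B$ for any vector space $V$.

(d) For an abelian group $\Lambda$, let $\underline\Lambda(B)$ be the group of locally constant maps $\operatorname{Spec}B\to\Lambda$. If $F$ commutes with finite products of algebras, a homomorphism $\Lambda\to F(k)$ extends uniquely to $\underline\Lambda\to F$: decompose $B$ according to the values of the map.

(e) Results of [4] are numbered as in its arXiv version.

The following terms are those of [4]. A functor is *additive* if it has a finite filtration with quotients $B\mapsto V_i\otimes B$, each $V_i$ of at most countable dimension. Its *dimension* is $\sum\dim V_i$. It is *pseudoadditive* if it has a finite left resolution by additive functors. It is *nilpotent* if it is a sheaf vanishing on reduced algebras, and *subnilpotent* if it embeds in a nilpotent functor. Finally, it is of *type* $(*)$ if, calling it $F$, there are exact sequences
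$$0\to R\to F\to I\to0,\tag{†}$$
$$0\to\mathbb G_m^r\times U\to R\to\underline\Lambda\to0,\tag{††}$$
with $U$ pseudoadditive, $I$ subnilpotent, and $\Lambda$ finitely generated.

## 2. Units congruent to 1

The nilpotents of $S$ and those of $B$ each require one lemma.

**Lemma 2.1.** *Let $N$ be a nilpotent ideal of a $k$-algebra, of at most countable dimension. Let $N'\subset N$ be a subspace closed under multiplication. Then $B\mapsto(1+N\otimes B)/(1+N'\otimes B)$ is additive, of dimension $\dim N/N'$.*

*Proof.* The spaces $N_i=N'+N^i$, $i\ge1$, descend from $N$ to $N'$ in finitely many steps, and $N_iN_i\subset N_{i+1}$. Hence $1+N_i\otimes B$ is a group, and $1+x\mapsto x$ induces a homomorphism from it onto $(N_i/N_{i+1})\otimes B$, with kernel $1+N_{i+1}\otimes B$. ∎

The second lemma is a case of the formal inverse function theorem.

**Lemma 2.2.** *Let $A$ and $B$ be $k$-algebras, let $J=\operatorname{Nil}(B)$, and let $A=V_1\oplus\dots\oplus V_n$ as a vector space. Every element of $1+A\otimes J$ is uniquely a product $\prod(1+x_i)$ with $x_i\in V_i\otimes J$.*

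*Proof.* As $J$ is a directed union of nilpotent ideals, it suffices to prove this with $J$ replaced by a nilpotent ideal. For $x=\sum x_i\in A\otimes J$, write $\prod(1+x_i)=1+x+q(x)$. Each term of $q(x)$ has at least two factors. So if $x\equiv x'$ modulo $A\otimes J^j$, then $q(x)\equiv q(x')$ modulo $A\otimes J^{j+1}$. For each $y\in A\otimes J$, some iterate of $x\mapsto y-q(x)$ is therefore constant, and this map has exactly one fixed point. ∎

## 3. Normalized units

Let $S$ be geometrically stable. Put $N_S=\operatorname{Nil}(\Gamma(S))$ and $A_S=\Gamma(S)/N_S$. Since $S$ has a finite cover by spectra of finitely generated algebras, $N_S$ is nilpotent and of at most countable dimension. Let $E_S\cong k^{c(S)}$ be the span of the idempotents of $\Gamma(S)$. Idempotents lift modulo $N_S$, so $E_S$ is also the span of the idempotents of $A_S$. Define
$$\bar\mu(S)(B)=(A_S\otimes B)^*/(E_S\otimes B)^*.$$

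Choose a rational point on each connected component of $S$. Evaluation at these points is a retraction $A_S\to E_S$; let $\mathfrak m_S$ be its kernel. The *normalized units* form the group
$$M_S(B)=(A_S\otimes B)^*\cap(1+\mathfrak m_S\otimes B).$$
We have $(A_S\otimes B)^*=(E_S\otimes B)^*\times M_S(B)$, so $M_S\cong\bar\mu(S)$.

We shall use a standard fact about valuations [1, Ch. VI, §§1, 8]. A discrete valuation $w$ of a field has finitely many extensions to a finite extension field. They are discrete, and an element at which they are all nonnegative is integral over the valuation ring of $w$.

**Proposition 3.1.** *Let $S$ be geometrically stable.*

(a) *The group $M_S(k^a)$ is free abelian of finite rank.*

(b) *Every $u\in M_S(B)$ lies in $M_S(B_0)$ for some finite-dimensional $k$-subalgebra $B_0\subset B$.*

*Proof.* **(a):** Let $X$ be an irreducible component of $S_{\rm red}$. Choose a nonempty affine open $\operatorname{Spec}D$ in the integral scheme $X_{k^a}$, and a Noether normalization $k^a[t_1,\dots,t_d]\subset D$. Consider the extensions to $\operatorname{Frac}D$ of the valuation $w=-\deg$ of $k^a(t_1,\dots,t_d)$. (If $d=0$, none are needed.)

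Suppose they are all nonnegative at $g\in D$. Then $g$ is integral both over the polynomial ring and over the valuation ring of $w$. These rings are normal and have the same fraction field. So the minimal polynomial of $g$ has coefficients in their intersection, which is $k^a$. Thus $g\in k^a$.

Letting $X$ vary, and rescaling, we get finitely many valuations $v_1,\dots,v_m$ and a homomorphism $v:M_S(k^a)\to\mathbb Z^m$. If $v(u)=0$, then $u$ is constant on every $X_{k^a}$. The constants agree for components which meet, and $u$ is normalized, so they all equal $1$. Since $A_S$ embeds in $\prod_X\Gamma(X)$, the ring $A_S\otimes k^a$ embeds in $\prod_X\Gamma(X_{k^a})$, and so $u=1$. Hence $v$ is injective.

**(b):** Write $u=\sum a_i\otimes b_i$ and $u^{-1}=\sum a_i\otimes b_i'$, with the $a_i\in A_S$ linearly independent. Let $B_0$ be generated by the $b_i$ and $b_i'$. Then $u\in M_S(B_0)$, and a $k$-homomorphism $\varphi:B_0\to k^a$ is determined by $\varphi(u)\in M_S(k^a)$. Both $\varphi(u)$ and its inverse are $k^a$-linear combinations of the $a_i$. Hence, with $v_j(0)=\infty$,
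$$\pm\,v_j(\varphi(u))\ \ge\ \min_i v_j(a_i)\qquad(1\le j\le m).$$
As $v$ is injective, there are only finitely many $\varphi$. By Noether normalization, a finitely generated $k$-algebra with finitely many $k^a$-points is finite-dimensional. ∎

## 4. Structure of the functor of units

For a dominant morphism $f:S\to T$ of geometrically stable schemes, put $Q=\operatorname{Coker}\mu(f)$ and $\bar Q=\operatorname{Coker}\bar\mu(f)$.

**Definition.** The scheme $S$ *has rational units* if $\bar\mu(S)(k)\to\bar\mu(S)(k^a)$ is surjective. The morphism $f$ *has rational units* if $\bar Q(k)\to\bar Q(k^a)$ is surjective.

If $S$ has rational units, then so does $f$, because $\bar Q$ is a quotient of $\bar\mu(S)$.

**Theorem 4.1.** *Let $S$ and $T$ be geometrically stable schemes over a field $k$.*

(a) *The functor $\mu(S)$ is of type $(*)$ if and only if $S$ has rational units. In that case one can arrange that $r=c(S)$, $U$ is additive of dimension $\dim N_S$, $I$ is nilpotent, $\Lambda$ is free, and* (††) *splits.*

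(b) *Let $f:S\to T$ be dominant. Then $Q$ is of type $(*)$ if and only if $f$ has rational units. In that case one can arrange that $r=c(S)-c(T)$, $U$ is additive of dimension $\dim N_S/f^*N_T$, and $I$ is nilpotent.*

**Corollary 4.2.**

(a) *If $f$ has rational units, then $Q$ is a sheaf.*

(b) *There is a finite extension $k'/k$ such that $S_K$ and $f_K$ have rational units for every field $K\supset k'$.*

The next two examples show that geometric stability alone is not enough.

**Example 4.3.** Let $k=\mathbb R$ and $S=\operatorname{Spec}\mathbb R[x,y]/(x^2+y^2-1)$. This is geometrically integral and has a rational point. With $z=x+iy$ we have $\Gamma(S)\otimes\mathbb C=\mathbb C[z,z^{-1}]$, and conjugation takes $z$ to $z^{-1}$. Hence
$$\mu(S)(\mathbb C)=\mathbb C^*\times z^{\mathbb Z},\qquad\mu(S)(\mathbb R)=\mathbb R^*.$$
By [4, 4.4(a)] there would be a single $n$ with $\mu(S)(K)\cong K^*\times\mathbb Z^n$ for both $K=\mathbb R$ and $K=\mathbb C$. The first field forces $n=0$ and the second forces $n=1$.

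Now let $f:S\to S$ be $(x,y)\mapsto(x^2-y^2,2xy)$, so that $f^*z=z^2$. Then $Q(\mathbb R)=0$ and $Q(\mathbb C)=\mathbb Z/2$. Thus $f$ does not have rational units, and [4, 4.4(b)] fails. Conjugation acts trivially on $\mathbb Z/2$, so the sheaf condition fails for $\mathbb R\to\mathbb C$. This contradicts [4, 4.5] as well.

**Example 4.4.** Let $k$ have characteristic $p$, let $a\in k\setminus k^p$, and let $S=\operatorname{Spec}k[t,(t^p-a)^{-1}]$. Then $S$ is geometrically stable, and $\bar\mu(S)(k^a)$ is infinite cyclic, generated by $t-a^{1/p}$. Its subgroup $\bar\mu(S)(k)$ has index $p$, so $\mu(S)$ is not of type $(*)$. Here $k$ may be separably closed. Allowing a Galois twist of $\underline\Lambda$ would therefore not repair the original statement.

**Remarks.**

(i) The gap in [4] is in step [1] of the proof of 4.4. An isomorphism is descended there from $k^a$ to $k$, but its source is defined using the units over $k$, and its formation does not commute with extension of the field.

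(ii) Steps [1]–[3] below do not assume rational units. Thus the torus, the additive piece and the nilpotent piece are present in every case. Only the constancy of the remaining piece can fail.

*Proof of (4.1).* We treat both parts together, and may assume $S\neq\emptyset$. Write $A=A_S$ and $E=E_S$.

- In case (a), put $F=\mu(S)$, $\bar F=\bar\mu(S)$, and $T=\operatorname{Spec}k$.
- In case (b), put $F=Q$ and $\bar F=\bar Q$.

In either case let $C=A_T$ and $\mathfrak n=\mathfrak m_T$. Dominance makes $C\to A$ injective, and we regard it as an inclusion. An element of $C\cap E$ is killed by a polynomial with distinct roots in $k$. By Lagrange interpolation it is a linear combination of idempotents of $C$. Hence $C\cap E=E_T$, and $E\cap\mathfrak n=0$. Choose a subspace $W$ with
$$A=E\oplus\mathfrak n\oplus W.$$
For every $B$ we then have
$$(E\otimes B)\cap(1+\mathfrak n\otimes B)=\{1\},\tag{1}$$
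and
$$\bar F(B)=(A\otimes B)^*/H(B),\qquad\text{where }H(B)=(E\otimes B)^*\cdot M_T(B).$$

**[1]** *There is an exact sequence $0\to\mathbb G_m^r\times U\to F\to\bar F\to0$, with $r$ and $U$ as in the theorem.*

Units lift modulo a nilpotent ideal, so there is an exact sequence
$$1\to(E_S\otimes B)^*\times(1+N_S\otimes B)\to\mu(S)(B)\to\bar\mu(S)(B)\to1.$$
In case (a), apply (2.1) with $N'=0$.

In case (b), map the corresponding sequence for $T$ to this one. Since $C\cap E=E_T$, the map $\bar\mu(f)$ is injective. By the snake lemma, the kernel of $Q\to\bar Q$ is
$$B\longmapsto\frac{(E_S\otimes B)^*}{(E_T\otimes B)^*}\times\frac{1+N_S\otimes B}{1+f^*N_T\otimes B}.$$
Every connected component of $T$ receives one of $S$. So the first factor is the cokernel of a product of diagonal embeddings, and is isomorphic to $\mathbb G_m^{c(S)-c(T)}$. The second is additive by (2.1).

**[2]** *For fields $k\subset K\subset K'$, the map $\bar F(K)\to\bar F(K')$ is injective.*

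Suppose $u\in(A\otimes K)^*$ becomes trivial. Then $eu=c$ for some $e\in(E\otimes K')^*$ and $c\in M_T(K')$. Applying a $K$-linear retraction $\rho:K'\to K$ gives $\rho(e)u=\rho(c)$. Therefore
$$\rho(e)e^{-1}=\rho(c)c^{-1}.$$
The left side lies in $E\otimes K'$ and the right side in $1+\mathfrak n\otimes K'$. By (1), $e=\rho(e)$ and $c=\rho(c)$. Thus $e\in(E\otimes K)^*$, and both $c$ and $c^{-1}=e^{-1}u^{-1}$ have coefficients in $K$. Hence $c\in M_T(K)$ and $u\in H(K)$.

**[3]** *Let $I(B)$ be the image of $1+A\otimes\operatorname{Nil}(B)$ in $\bar F(B)$. Then $I$ is nilpotent.*

Put $J=\operatorname{Nil}(B)$. Let $e\in(E\otimes B)^*$ and $c\in M_T(B)$ satisfy $ec\equiv1$ modulo $J$. Then (1), applied to $B/J$, gives $e\equiv c\equiv1$. Hence
$$H(B)\cap(1+A\otimes J)=(1+E\otimes J)(1+\mathfrak n\otimes J).$$
By (2.2), $x\mapsto1+x$ therefore gives a natural bijection of sets $W\otimes\operatorname{Nil}(B)\to I(B)$. The source vanishes for reduced $B$. It is a sheaf, because $B\mapsto W\otimes B$ is one and $B\cap\operatorname{Nil}(B')=\operatorname{Nil}(B)$ for $B\subset B'$.

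**[4]** *Assume rational units, and let $\Lambda=\bar F(k)$. Then $\underline\Lambda\times I\to\bar F$ is an isomorphism.*

The map exists by convention (d). If $\lambda\in\underline\Lambda(B)$ maps into $I(B)$, then its value at a prime of $B$ becomes trivial over the residue field. By [2], that value is trivial. This proves injectivity.

Every element of $\bar F(B)$ is represented by some $u\in M_S(B)$. To prove surjectivity, we may thus assume by (3.1b) that $B$ is finite-dimensional. All three functors commute with finite products, so we may also assume that $B$ is local. Embed its residue field $K=B/\operatorname{Nil}(B)$ in $k^a$.

By hypothesis $\Lambda$ maps onto $\bar F(k^a)$, and so by [2] it maps onto $\bar F(K)$. Hence the image of $u$ in $A\otimes K$ is $ah$, with $a\in A^*$ and $h\in H(K)$. Units lift modulo nilpotents, so $h$ lifts to $\tilde h\in H(B)$. Then $u/(a\tilde h)\in1+A\otimes\operatorname{Nil}(B)$, as required.

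**[5]** *Sufficiency.*

Let $R\subset F$ be the preimage of $\underline\Lambda\subset\bar F$. Steps [1], [3] and [4] give (†) and (††). The group $\Lambda$ is a quotient of $M_S(k)\subset M_S(k^a)$, so it is finitely generated by (3.1a). In case (a), $\Lambda\cong M_S(k)$ is free. Lifting a basis to $\Gamma(S)^*$ and using convention (d) splits (††).

**[6]** *Necessity.*

Suppose $F$ is of type $(*)$ in any way, and let $G$ be the left-hand term of the given sequence (††). A subnilpotent functor vanishes at $k^a$, and a constant sheaf has the same value at $k$ and $k^a$. So $F(k^a)$ is generated by $G(k^a)$ and the image of $F(k)$. Since $F\to\bar F$ is onto, it suffices to show that $G(k^a)\to\bar F(k^a)$ is zero.

Restrict all functors to the category of $k^a$-algebras which are domains. A finite-dimensional $k$-subalgebra of such a domain lies in $k^a$. By (3.1b), $\bar\mu(S)$ and $\bar\mu(T)$ are constant functors on this category, and hence so is $\bar F$.

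Any homomorphism from $\mathbb G_a$ or $\mathbb G_m$ to a constant functor is zero. Indeed, the point $t$ over $k^a[t]$ or $k^a[t,t^{-1}]$ specializes both to the identity and to any given point. The property of having no nonzero homomorphism to $\bar F$ passes to direct sums, extensions and quotients. So it holds for $G$. ∎

*Proof of (4.2).* **(a):** By (4.1), $Q$ has a finite filtration whose quotients are sheaves. A diagram chase shows that an extension of sheaves, exact value by value, is a sheaf.

**(b):** For any field $K\supset k$, the irreducible components $X$ of $S_{\rm red}$ remain integral over $K$. Hence $S_K$ is geometrically stable, and its connected components correspond to those of $S$. Also $A_S\otimes K\subset\prod_X\Gamma(X_K)$ is reduced, so it equals $A_{S_K}$. Thus $\bar\mu(S_K)$ is the restriction of $\bar\mu(S)$ to $K$-algebras.

By (3.1a), some finite extension $k'$ has $M_S(k')=M_S(k^a)$. By (3.1b), $M_S(K^a)=M_S(k^a)$. So $M_S(K)=M_S(K^a)$ whenever $K\supset k'$. ∎

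## 5. Line bundles and square-zero thickenings

Jaffe's second theorem [4, 5.1] is deduced from the first, so its proof needs the same additional hypothesis. We follow his deduction, which step [4] shortens.

**Theorem 5.1.** *Let $X$ be geometrically stable, and let $i:X_0\to X$ be a closed immersion whose ideal $\mathcal N$ has square zero. Assume that $i$ has rational units, and put*
$$Z(B)=\operatorname{Ker}[\operatorname{Pic}(X_B)\to\operatorname{Pic}((X_0)_B)].$$
*There is an exact sequence*
$$0\to\underline\Lambda\times I\to P\to Z\to0$$
*with $\Lambda$ finitely generated, $I$ nilpotent and $P$ pseudoadditive. Moreover, $Z(B)\to Z(B')$ is injective for every faithfully flat $B\to B'$.*

*Proof.* Let $V(B)=H^1(X,\mathcal N)\otimes B$. This is additive, since coherent cohomology of a scheme of finite type has at most countable dimension. Take cohomology of $0\to\mathcal N\to\mathcal O_X^*\to\mathcal O_{X_0}^*\to1$ after base change to $B$. With $Q=\operatorname{Coker}\mu(i)$, we get
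$$0\to Q\to V\to Z\to0.$$
Here $r=0$, so steps [1] and [4] give an additive $U\subset Q$ with $Q/U\cong\underline\Lambda\times I$. Take $P=V/U$.

Suppose $x\in V(B)$ maps into $Q(B')$. Its two images in $Q(B'\otimes_BB')\subset V(B'\otimes_BB')$ agree. Since $Q$ and $V$ are sheaves, $x\in Q(B)$. ∎

**Problem.** Can the hypothesis of rational units be removed from (5.1)?
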